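\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{defn}[theo]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\it Remark}}
\newcounter{step}[section]
\newcommand{\step}[1]{\par\medskip\stepcounter{step}\noindent\emph{Step \thestep: #1}\par\nobreak\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Op}{\operatorname{Op}_{\hbar}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\EN}{\mathcal{E}_N}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Rad}{\mathcal{R}}
\allowdisplaybreaks

\title{Optimal rates for semiclassical measures of the attractive Coulomb operator}
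\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lohr proved that every probability measure on a negative energy surface that is invariant under the regularized Kepler flow is a semiclassical measure of eigenfunctions of $-\frac{\hbar^2}{2}\Delta-\frac1{|x|}$. We find the best rate of convergence valid for all such measures, in every dimension $d\ge2$ and for test symbols of every order $m<3$. This is the whole range of orders in which the statement makes sense. The rate is $\hbar$ for $m<1$, $\hbar\sqrt{\log(1/\hbar)}$ for $m=1$, and $\hbar^{(6-2m)/(5-m)}$ for $1<m<3$. The loss for $m\ge1$ is caused by collisions with the nucleus. We also show that the semiclassical measures of an entire orthonormal eigenbasis can be prescribed, subject only to the local Weyl law.
\end{abstract}
\maketitle

\section{Introduction}
This article determines how accurately a given invariant measure of the Kepler problem can be reproduced by an eigenfunction of the attractive Coulomb operator
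\[
\widehat H_\hbar\coloneqq-\frac{\hbar^2}{2}\Delta-\frac1{|x|}\quad\text{on }L^2(\R^d),\qquad d\ge2,
\]
which we define by its quadratic form on $H^1(\R^d)$. Fix $E<0$. Then $E$ is an eigenvalue exactly when
\[
\hbar=\frac{1}{\sqrt{-2E}\,\big(N+\frac{d-1}2\big)},\qquad N=0,1,2,\ldots.
\]
We always tie $\hbar$ to $N$ in this way. The eigenspace is denoted by $\EN$, and its dimension by $n_N\asymp N^{d-1}$.

On the classical side, let $H(x,\xi)=\frac12|\xi|^2-|x|^{-1}$ and $\Sigma_E=\{H=E\}$. Orbits with zero angular momentum reach the origin in finite time. Moser's regularization \cite{M70} reflects them there, after which all orbits on $\Sigma_E$ are periodic and form a compact manifold $\Orb$. Let $\delta_\gamma$ be the time average over $\gamma\in\Orb$. By an \emph{invariant measure} we mean a probability measure $\mu$ on $\Sigma_E$ that is preserved by the regularized flow. Equivalently \cite[\S3]{L23},
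\begin{equation}\label{eq:disint}
\mu=\int_\Orb\delta_\gamma\,d\bar\mu(\gamma)
\end{equation}
for a unique probability measure $\bar\mu$ on $\Orb$. The normalized Liouville measure $\mu_L$ is an example.

Write $\Op$ for Weyl quantization. A measure $\mu$ is the \emph{semiclassical measure} of a sequence of normalized eigenfunctions with $N\to\infty$ if $\la\Op(a)\Psi,\Psi\ra\to\int a\,d\mu$ along the sequence for all $a\in C_c^\infty(T^*\R^d)$. The main theorem of \cite{L23} says, for $d=3$, that every invariant measure is a semiclassical measure. The sequel \cite{L26} treats $d\ge3$, proves that no other semiclassical measures occur, and admits a class of bounded test symbols that need not vanish at the collision. These theorems give no rate of convergence.

We allow unbounded observables, such as components of the kinetic energy. Let $S^m$ be the class of smooth $a$ with
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}\la\xi\ra^{m-|\beta|},\qquad \la\xi\ra=(1+|\xi|^2)^{1/2}.
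\]
At a short time $T$ from a collision, $|\xi|\asymp T^{-1/3}$. So $\la\xi\ra^m$ is integrable against every invariant measure if and only if $m<3$. In that range $\EN\subset H^{m/2}(\R^d)$ by \eqref{eq:tail} below, so the matrix elements of $\Op(a)$ are defined too.

\subsection{Statement of Results}
For $N\ge2$, put
\[
\eps_m(N)\coloneqq\begin{cases}N^{-1}&\text{if }m<1,\\ N^{-1}\sqrt{\log N}&\text{if }m=1,\\ N^{-\frac{6-2m}{5-m}}&\text{if }1<m<3.\end{cases}
\]

\begin{theo}\label{theo:1}
Let $d\ge2$, $E<0$ and $m<3$. For every invariant measure $\mu$ and every $N\ge2$, there is a normalized $\Psi\in\EN$ such that
\[
\Big|\la\Op(a)\Psi,\Psi\ra-\int_{\Sigma_E}a\,d\mu\Big|\le C_a\,\eps_m(N)\qquad\text{for all }a\in S^m.
\]
The constant $C_a$ depends only on $d,E,m$ and finitely many seminorms of $a$. In particular, it is independent of $\mu$.
\end{theo}

The rate cannot be improved for any $m$, even for one fixed measure and one fixed symbol.

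\begin{theo}\label{theo:2}
Let $m<3$, let $\gamma$ be a collision orbit, and let $\xi'$ be the component of $\xi$ orthogonal to its line of motion. The symbol $a=\la\xi\ra^{m-2}|\xi'|^2\in S^m$ has $\int a\,d\delta_\gamma=0$, but there is $c>0$ such that
\[
\la\Op(a)\Psi,\Psi\ra\ge c\,\eps_m(N)
\]
for all $N\ge2$ and all normalized $\Psi\in\EN$.
\end{theo}

Our last result passes from one eigenfunction to an \emph{eigenbasis}, that is, a choice of an orthonormal basis $\Psi_{N,1},\ldots,\Psi_{N,n_N}$ of each $\EN$.

\begin{theo}\label{theo:3}
\textup{(a)} Let $\mu_{N,j}$, $1\le j\le n_N$, be invariant measures. There is an eigenbasis with
\[
\lim_{N\to\infty}\ \max_{j}\Big|\la\Op(a)\Psi_{N,j},\Psi_{N,j}\ra-\int a\,d\mu_{N,j}\Big|=0\qquad\text{for all }a\in\bigcup_{m<3}S^m
\]
if and only if $n_N^{-1}\sum_j\mu_{N,j}\to\mu_L$ in the weak-* topology.

\textup{(b)} A set $\mathcal K$ is the set of all semiclassical measures of some eigenbasis if and only if it is a weak-* closed set of invariant measures whose closed convex hull contains $\mu_L$.
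\end{theo}

\begin{rem}
For $1<m<3$, the Coulomb coherent states used in \cite{L23} do not achieve the optimal rate. In the setting of Theorem \ref{theo:2} their error is at least $cN^{-(3-m)/2}$, as one sees by restricting the integral \eqref{eq:Q} to $r\le N^{-1/2}$. For the transverse kinetic energy ($m=2$) this is $N^{-1/2}$, while the minimum over $\EN$ has order $N^{-2/3}$.
\end{rem}

To prove Theorem \ref{theo:1}, we move to $\Sp^d$ by Fock's map and use beams that are focused at their closest approach to the collision point. On such a beam, an observable agrees with an affine function of the rotation generators, up to the allowed error. We then superpose beams on a net of orbits. At the spacing dictated by the rate, the cross terms are too large to ignore. We cancel their affine part exactly, using Brouwer's fixed point theorem.

The realization of all invariant measures by sums of Gaussian beams goes back to Jakobson and Zelditch \cite{JZ99} on spheres; see \cite{M08,AM10,S19} for rank one symmetric spaces, space forms and the harmonic oscillator. Sums of beams over separated configurations also appear in Han's work \cite{H22}. Coulomb coherent states were analyzed in \cite{TV97}, and the stationary phase argument of \cite{L23} gives the error $O(N^{-1})$ for one fixed orbit and compactly supported $a$. Propagation through collisions is studied in \cite{GK91,K05}. Eigenfunction concentration bounds were brought to this problem in \cite{L26}, and our averaging along orbits is a form of Weinstein's method \cite{W77}. On $\Sp^2$, equidistributed eigenbases (the case $\mathcal K=\{\mu_L\}$) come from the random constructions of \cite{Z92,V97}.

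\subsection{Future Work}
Theorem \ref{theo:3} is qualitative. We do not know the best rate at which a general family $\mu_{N,j}$ with average $\mu_L$ can be realized by an orthonormal basis.

\subsection{Background: The Moser and Fock Maps}
A dilation reduces all statements to $E=-\frac12$, which we assume from now on. Thus $\hbar^{-1}=N+\frac{d-1}2$, and $|x|\le2$ on $\Sigma_E$. Implicit constants never depend on $N$ or on the orbit. Sums over $t$ run over the dyadic numbers $2,1,\frac12,\ldots$. We use two facts from \cite[Chapters 4 and 9]{Z12}: operators in $\Op(S^0)$ are uniformly bounded on $L^2$, and
\[
\Op(a)\Op(a')-\Op(aa')\in\hbar\Op(S^{m+m'-1})\qquad(a\in S^m,\ a'\in S^{m'}).
\]
We also let $\Op(a)$ act on semiclassical Fourier transforms, where $x$ becomes $\hat x=i\hbar\nabla_\xi$.

\subsubsection{The Moser Map}
Let $\omega:\R^d\to\Sp^d\setminus\{\NP\}$ be inverse stereographic projection from the north pole. We identify $\xi$ with $u=\omega(\xi)$ and put
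\[
J\coloneqq2\la\xi\ra^{-2},\qquad r\coloneqq|u-\NP|=2\la\xi\ra^{-1}.
\]
Let $\mathfrak g=\Lambda^2\R^{d+1}$. For any orthonormal basis $e_1,\ldots,e_{d+1}$, write $u_j=u\cdot e_j$ and $\omega_j=\omega\cdot e_j$. The bivectors $Y_{jk}=e_j\wedge e_k$, $j<k$, are orthonormal, and we identify them with the rotation fields $u_j\partial_k-u_k\partial_j$. Since $\omega-\NP\in S^{-1}$,
\[
y_{jk}(\xi)\coloneqq\omega_k\nabla\omega_j-\omega_j\nabla\omega_k\in S^{-2}.
\]

The Moser map sends $(x,\xi)$ to $(\omega(\xi),\eta)\in T^*\Sp^d$, where $\omega^*\eta=-x\cdot d\xi$. It is symplectic, satisfies $|\eta|-1=|x|(H+\frac12)$, and carries the regularized orbits onto the oriented great circles \cite{M70,L23}. The orbit corresponding to $u(s)=e_1\cos s+e_2\sin s$ is given by $\omega(\xi)=u(s)$ and $x=y_{12}(\xi)$, and its time element is $|x|\,ds=J\,ds$. We identify this orbit with $\gamma=e_1\wedge e_2$, so that $\Orb\subset\mathfrak g$, and we write
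\[
\Rad a(\gamma)\coloneqq\int a\,d\delta_\gamma=\frac1{2\pi}\int_{-\pi}^{\pi}(Ja)(x(s),\xi(s))\,ds.
\]
The measure $\mu_L$ becomes $J$ times the normalized Liouville measure of $\{|\eta|=1\}$. As $J$ has mean one on each great circle, $\bar\mu_L$ is the rotation invariant probability measure on $\Orb$.

Let $\mathfrak k=\Lambda^2(\NP^\perp)$, let $L:\mathfrak g\to\mathfrak k$ be the orthogonal projection, and put $\rho_\gamma=|L\gamma|$. This is the size of the angular momentum of $\gamma$, and also the distance from $\NP$ to the plane of the great circle. A basis is \emph{adapted} to $\gamma$ if $\gamma=e_1\wedge e_2$ and $e_1$ is a point of the circle closest to $\NP$. In that case $|e_1-\NP|\le2\rho_\gamma$.

\subsubsection{The Fock Map}
Let $\HN$ be the space of spherical harmonics of degree $N$ on $\Sp^d$, and let $\Pi$ be the orthogonal projection onto it. The map $K\Phi=J^{d/2}\,\Phi\circ\omega$ is unitary from $L^2(\Sp^d)$ to $L^2(\R^d)$. Fock's theorem \cite{F35,BI66} states that
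\[
\mathcal F_\hbar\Psi=J^{1/2}K\Phi
\]
defines a unitary correspondence between $\Psi\in\EN$ and $\Phi\in\HN$. Define $A(a)$ on $\HN$ by $\la A(a)\Phi,\Phi'\ra=\la\Op(a)\Psi,\Psi'\ra$.

For $Y\in\mathfrak g$, put $\hY=-i\hbar Y$ and $\hY^\gamma=\hY-\la Y,\gamma\ra$. These are self-adjoint operators on $\HN$. Since $\sum_{j<k}Y_{jk}^2=\Delta_{\Sp^d}$,
\begin{equation}\label{eq:cas}
\sum_{j<k}\hY_{jk}^2=1-\tfrac14(d-1)^2\hbar^2\quad\text{on }\HN.
\end{equation}
For $G\in C^\infty(\Sp^d)$ and $\phi\in\HN$, the identity $\Pi[\Delta_{\Sp^d},G]\phi=0$ reads
\begin{equation}\label{eq:flux}
\sum_{j<k}\Pi\big((Y_{jk}G)\,\hY_{jk}\phi\big)=\tfrac{i\hbar}2\,\Pi\big((\Delta_{\Sp^d}G)\,\phi\big).
\end{equation}

We also need the standard concentration bound
\begin{equation}\label{eq:ball}
\int_{|u-u_0|\le t}|\Phi|^2\lesssim t\,\|\Phi\|^2\qquad(\Phi\in\HN,\ u_0\in\Sp^d,\ t>0).
\end{equation}
See \cite{S16} for $t\gtrsim\hbar$. For smaller $t$ it follows from $\|\Phi\|_\infty^2\lesssim n_N\|\Phi\|^2$. Summing \eqref{eq:ball} over dyadic shells about $\NP$ gives, for $m<3$ and $R\ge1$,
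\begin{equation}\label{eq:tail}
\int_{\la\xi\ra\ge R}\la\xi\ra^m|\mathcal F_\hbar\Psi|^2\,d\xi\lesssim R^{m-3}\|\Psi\|^2\qquad(\Psi\in\EN).
\end{equation}
In particular, $\|A(a)\|\lesssim1$ for $a\in S^m$.

\section{Proof of Theorem \ref{theo:1}}
We may assume that $a$ is real and that $N$ is large. Put
\[
\eps\coloneqq\eps_m(1/\hbar)\asymp\eps_m(N),\qquad\tau\coloneqq\sqrt\eps,\qquad\sigma\coloneqq\hbar/\tau.
\]
Our beams will have waist $\sigma$ and opening angle $\tau$. We have $\hbar\le\sigma\le\sqrt\hbar\le\tau\le\hbar^{c}$ for some $c=c(m)>0$. The rate is chosen so that
\begin{equation}\label{eq:scales}
\sigma^{3-m}\le\eps,\qquad\sigma^2\sum_{t\ge\sigma}t^{1-m}\asymp\eps.
\end{equation}

\step{Truncation of the symbol}
Fix a real $\chi\in C_c^\infty(\R^d)$ equal to $1$ for $|x|\le3$, and a real smooth $\chi_1$ equal to $0$ for $|\xi|\le\frac12$ and to $1$ for $|\xi|\ge1$. Set
\[
a_\sigma=\chi(x)\big(1-\chi_1(\sigma\xi)^2\big)a,\qquad b=Ja_\sigma,\qquad B=\Pi K^*\Op(b)K\big|_{\HN},\qquad f=\Rad a_\sigma.
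\]
The symbol $b$ is bounded in $S^{m-2}$ and supported in $|x|\lesssim1$, $|\xi|\le1/\sigma$. The next lemma holds for any $\sigma\in(0,1)$.

\begin{lem}\label{lem:trunc}
We have $\|A(a_\sigma)-B\|\lesssim\hbar$ and
\begin{equation}\label{eq:trunc}
\|A(a)-A(a_\sigma)\|+\sup_\Orb|\Rad a-f|\lesssim\hbar+\sigma^{3-m}.
\end{equation}
For $|Y|\le1$ and each integer $n\ge4-m$,
\begin{equation}\label{eq:comm}
\|\ad_Y^nB\|\lesssim\sigma^{3-m-n},\qquad\text{and}\qquad\|\ad_Y^nB\|\lesssim1\ \text{ if }Y\in\mathfrak k.
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $J^{1/2}\Op(a_\sigma)J^{1/2}-\Op(b)\in\hbar\Op(S^{m-3})$.

Let $\Psi\in\EN$ be normalized, and put $\Psi_1=(1-\chi)\Psi$. The eigenvalue equation gives
\[
\|\hbar\nabla\Psi_1\|^2+\int\Big(1-\frac2{|x|}\Big)|\Psi_1|^2=\hbar^2\|\Psi\nabla\chi\|^2,
\]
so $\|\Psi_1\|\lesssim\hbar$. Since $\|\la\hbar D\ra\Psi\|\lesssim1$ by \eqref{eq:tail}, a second use of the equation gives $\|\la\hbar D\ra^2\Psi_1\|\lesssim\hbar$. Now
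\[
\Op(a-a_\sigma)\in\Op(a)(1-\chi)+\chi_1(\sigma\hbar D)\Op(\chi a)\chi_1(\sigma\hbar D)+\hbar\Op(S^{m-1}).
\]
By the bound on $\Psi_1$ and \eqref{eq:tail}, the three terms have matrix elements $O(\hbar)$, $O(\sigma^{3-m})$ and $O(\hbar)$. In an adapted basis $r(u(s))\gtrsim|s|$, so $|\Rad a-f|\lesssim\int_{r\le4\sigma}r^{2-m}ds\lesssim\sigma^{3-m}$. This proves \eqref{eq:trunc}.

We have $KYK^*=V\cdot\nabla_\xi+\frac12\operatorname{div}V$, where $V(\xi)$ is a polynomial vector field of degree at most two, and of degree at most one if $Y\in\mathfrak k$. Its commutator with $\Op(b)$ has a Weyl symbol that is a finite linear combination of terms
\[
V\,\partial_\xi b,\qquad x\,(\partial V)\,\partial_xb,\qquad\hbar^2(\partial^2V)\,\partial_\xi\partial_x^2b.
\]
So commutation does not enlarge the support. It raises the order by at most one, and does not raise it if $Y\in\mathfrak k$. In the latter case \eqref{eq:tail} gives the claim.

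In general, the $n$-fold commutator has symbol $\sigma^{4-m-n}b'$, where $\sigma^jb'$ is bounded in $S^{2-j}$ for $j=0,1,2$. Hence $(\sigma+r)\Op(b')(\sigma+r)$ is uniformly bounded. Finally, $\|(\sigma+r)^{-1}\Phi\|^2\lesssim\sigma^{-1}\|\Phi\|^2$ on $\HN$ by \eqref{eq:ball}.
\end{proof}

\step{Focused beams}
For $\gamma\in\Orb$ and $Y\in\mathfrak g$, put
\[
\sigma_\gamma\coloneqq\sigma+\rho_\gamma\tau\le2\tau,\qquad|Y|_\gamma\coloneqq\max\big(|Y|/\tau,\ |LY|/\sigma_\gamma\big).
\]

\begin{defn}
A vector $\phi\in\HN$ is a \emph{packet at $\gamma$} if $\|Z_1\cdots Z_n\phi\|\le C_n$ for all $n\ge0$, whenever each $Z_i$ is either $\hY^\gamma/\tau$ with $|Y|\le1$, or $\hY^\gamma/\sigma_\gamma$ with $|Y|\le1$ and $Y\in\mathfrak k$.
\end{defn}

This is a condition on families: the $C_n$ must be independent of $N$, $\gamma$ and any other parameters. Each estimate for packets below depends on finitely many of the $C_n$. The operators $Z_i$ map packets to packets.

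Let $F=(e_1,e_2)$ be an orthonormal pair. For a unit vector $\theta\perp e_1$, let $\Phi_\theta\in\HN$ be the normalization of $(u_1+i\theta\cdot u)^N$ by a positive constant. Define
\[
P\varphi=\int_{\Sp^d\cap e_1^\perp}\varphi(\theta)\,\Phi_\theta\,d\theta.
\]
Fix a nonnegative $\varphi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\psi_F=P\varphi/\|P\varphi\|$ with $\varphi(\theta)=\varphi_0(|\theta-e_2|/\tau)$. The vector $\psi_F$ depends continuously and equivariantly on $F$.

\begin{lem}\label{lem:beam}
Let $\gamma_F=e_1\wedge e_2$. If $|\gamma_F-\gamma|_\gamma\lesssim1$ and $\tau|e_1-\NP|\lesssim\sigma_\gamma$, then $\psi_F$ is a packet at $\gamma$. Moreover, there is $\beta=1+O(\tau)$, independent of $F$, such that
\begin{equation}\label{eq:mean}
\la\hY\psi_F,\psi_F\ra=\beta\la Y,\gamma_F\ra\qquad(Y\in\mathfrak g).
\end{equation}
\end{lem}

\begin{proof}
Call $\varphi$ a bump if it is supported within $O(\tau)$ of $e_2$ and its $j$th derivatives are $O(\tau^{-j})$ for each $j$. The overlap of highest weight harmonics is $\la\Phi_\theta,\Phi_{\theta'}\ra=\big(\frac{1+\theta\cdot\theta'}2\big)^N$. Thus $\|P\varphi\|^2\lesssim(\tau\sqrt\hbar)^{d-1}$ for every bump. Since $\tau\ge\sqrt\hbar$, the reverse inequality holds for the bump defining $\psi_F$.

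For $Y\in\Lambda^2(e_1^\perp)$ we have $YP=PY$. For $j\ge2$, differentiation gives $\hY_{1j}\Phi_\theta=\hbar(N\theta_j+\nabla_j)\Phi_\theta$, where $\nabla_j$ is the $j$th component of the tangential gradient in $\theta$. Integrating by parts,
\[
\hY_{1j}P\varphi=P\big(\hbar(N+d-1)\theta_j\varphi-\hbar\nabla_j\varphi\big).
\]
Consequently, for bounded $Y$, the images of bumps under $P$ are preserved by $\hY^{\gamma_F}/\tau$, and also by $\hY/\sigma$ when $Y\in\Lambda^2(e_1^\perp)$. Every unit $Y\in\mathfrak k$ lies within $O(|e_1-\NP|)$ of $\Lambda^2(e_1^\perp)$, and $\hY^\gamma=\hY^{\gamma_F}+\la Y,\gamma_F-\gamma\ra$. This proves the first claim.

Finally, $\psi_F$ is even in each $u_k$ with $k\ge3$. So all the $\hY_{jk}$ except $\hY_{12}$ have mean zero, which gives \eqref{eq:mean}.
\end{proof}

Choose an adapted basis for each $\gamma$, and write $\psi_\gamma=\psi_{(e_1,e_2)}$. For $k\ge3$, put
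\[
q_k=\hY_{k2},\qquad p_k=\hY_{1k},\qquad\kappa_\gamma(Y)=\big(\la Y_{k2},Y\ra/\sigma_\gamma,\ \la Y_{1k},Y\ra/\tau\big)_{k\ge3}\in\R^{2d-2}.
\]
The bivector $Y_{k2}$ lies within $O(\rho_\gamma)$ of $\mathfrak k$, and $\rho_\gamma\tau\le\sigma_\gamma$. So $q_k/\sigma_\gamma$ and $p_k/\tau$ preserve packets at $\gamma$, and $|\kappa_\gamma(Y)|\le C_0|Y|_\gamma$ for a constant $C_0$. By \eqref{eq:cas} and the Pl\"ucker relation,
\[
2(1-\hY_{12})=\sum_{j<k}(\hY^\gamma_{jk})^2+\tfrac14(d-1)^2\hbar^2,\qquad\hY_{12}\hY_{kl}=\hY_{1k}\hY_{2l}-\hY_{1l}\hY_{2k}\quad(3\le k<l).
\]
It follows that
\begin{equation}\label{eq:normal}
(1-\hY_{12})/\tau^2\ \text{ and }\ \hY_{kl}/\tau^2\ \ (k,l\ge3)\ \text{ preserve packets at }\gamma.
\end{equation}

We will need to move the beams slightly. Identify $\R^{d-1}$ with the span of $e_3,\ldots,e_{d+1}$. For $w=(w',w'')\in\R^{2d-2}$ with $\tau|w|\le1$, let $F_\gamma(w)$ be the Gram--Schmidt orthonormalization of $(e_1+\sigma_\gamma w',\,e_2+\tau w'')$, and let $\gamma(w)$ be its orbit. Expanding the wedge product gives
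\begin{equation}\label{eq:chart}
|\gamma(w)-\gamma|_\gamma\lesssim|w|,\qquad\kappa_\gamma(\gamma(w))=\big(1+O(\tau^2|w|^2)\big)w.
\end{equation}
By Lemma \ref{lem:beam}, $\psi_{F_\gamma(w)}$ is a packet at $\gamma$ when $|w|\le1$.

\step{Linearization of the observable}
\begin{lem}\label{lem:taylor}
For each $\gamma\in\Orb$ there is an operator
\[
\ell_\gamma=f(\gamma)+\sum_{k\ge3}(\lambda_kq_k+\lambda_k'p_k),\qquad\lambda_k,\lambda'_k\in\R,\quad|\lambda_k|+|\lambda_k'|\lesssim\sum_{t\ge\sigma}t^{2-m},
\]
such that $\|(B-\ell_\gamma)\phi\|\lesssim\eps$ for all packets $\phi$ at $\gamma$.
\end{lem}

\begin{proof}
In the adapted basis, write $v=(u_3,\ldots,u_{d+1})$ and $u_1+iu_2=\sqrt{1-|v|^2}\,e^{is}$ with $|s|\le\pi$. A bar denotes the mean over the circle $v=0$.

\smallskip\noindent(i) \emph{Transverse size of a packet.} The identity $u_kY_{12}=u_1Y_{k2}+u_2Y_{1k}$ gives
\begin{equation}\label{eq:v}
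u_k\phi=u_1\,q_k\phi+u_2\,p_k\phi+u_k(1-\hY_{12})\phi\qquad(k\ge3).
\end{equation}
Iterating it, we obtain the pointwise bound
\begin{equation}\label{eq:point}
|v|^n|\phi|\lesssim(\sigma_\gamma+\tau|u-e_1|)^n\sum|\phi'|,
\end{equation}
where the sum is over boundedly many packets $\phi'$. By \eqref{eq:ball} and duality,
\begin{equation}\label{eq:local}
\|\Pi(g\phi)\|\lesssim t(\sigma_\gamma+\tau t)^n\qquad\text{if }|g|\le|v|^n\text{ and }\operatorname{supp}g\subset\{|u-e_1|\le Ct\}.
\end{equation}

If $t\gtrsim\sigma_\gamma$, then \eqref{eq:local} also holds for $g$ supported in the slab $U_t=\{|s|\le Ct,\ |v|\le\frac12\}$. Indeed, on the part of $U_t$ where $|u-e_1|\asymp t'\gg t$ we have $|v|\asymp t'$. For any $l$, this part contributes at most a constant times
\[
(t')^{1-l}(\sigma_\gamma+\tau t')^{n+l}\lesssim\sigma_\gamma^{n+l}(t')^{1-l}+t'\tau^{n+l}.
\]
Take $l\ge2$ so large that $\tau^l\le\sigma^{n+1}$, and sum over dyadic $t'$.

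\smallskip\noindent(ii) \emph{Averaging along the orbit.} Fix a real cutoff $\chi_0(v)$ supported in $|v|\le\frac12$ and equal to $1$ for $|v|\le\frac14$. Let $\sigma_\gamma\lesssim t\le2$. Let $h(s)$ be a smooth function on the circle, supported in $|s|\le Ct$, with $|h|+t|h'|\lesssim1$. We claim that
\begin{equation}\label{eq:aver}
\|\Pi(\chi_0h\phi)-\bar h\phi\|\lesssim t\tau^2+\hbar.
\end{equation}
Put $G=\chi_0(v)\int_0^s(h-\bar h)$. Both $\bar h$ and the integral are $O(t)$. Therefore
\[
Y_{12}G=\chi_0(h-\bar h),\qquad|Y_{jk}G|\lesssim|v|(1_{U_t}+t)\ \ (k\ge3),\qquad|\Delta_{\Sp^d}G|\lesssim t^{-1}1_{U_t}+t.
\]
By \eqref{eq:flux},
\[
\Pi\big((Y_{12}G)\phi\big)=\Pi\Big((Y_{12}G)(1-\hY_{12})\phi-\sum_{j<k,\ k\ge3}(Y_{jk}G)\hY_{jk}\phi+\tfrac{i\hbar}2(\Delta_{\Sp^d}G)\phi\Big).
\]
By \eqref{eq:normal} and (i), the three terms are $O(t\tau^2)$, $O(t\tau^2)$ and $O(\hbar)$. Also $\|\bar h(1-\chi_0)\phi\|\lesssim t\tau^2$ by \eqref{eq:point}. This proves \eqref{eq:aver}.

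\smallskip\noindent(iii) \emph{One dyadic scale.} Let $\sigma/2\le t\le2$. Let $g$ be real, smooth and supported in $r\le2t$, with $|\nabla^jg|\lesssim t^{-j}$ for $j\le2$. We claim that there are bounded real $\lambda_k,\lambda_k'$, independent of $\phi$, such that
\begin{equation}\label{eq:bump}
\Big\|\Pi(g\phi)-\Big(\bar g+\sum_k(\lambda_kq_k+\lambda_k'p_k)\Big)\phi\Big\|\lesssim\frac{\sigma^2}t+t\tau^2.
\end{equation}

Suppose first that $\rho_\gamma\ge4t$. On the support of $g$ we have $|v|\ge\rho_\gamma/2$ and $|u-e_1|\le3\rho_\gamma$. Thus $\bar g=0$, and \eqref{eq:point} and \eqref{eq:ball} give $\|\Pi(g\phi)\|\lesssim t(\sigma/\rho_\gamma+\tau)^2$. So \eqref{eq:bump} holds with $\lambda=\lambda'=0$.

Now suppose that $\rho_\gamma<4t$. Then $g$ is supported in $|u-e_1|\le10t$, and
\[
\sigma_\gamma+\tau t\lesssim\sigma+\tau t\lesssim\min(t,\tau).
\]
Taylor expansion in $v$ gives
\[
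g=\chi_0\Big(h_0(s)+\sum_{k\ge3}h_k(s)u_k\Big)+g',\qquad|g'|\lesssim|v|^2/t^2,
\]
where $g'$ is supported in the union of this ball and $U_t$. By (i), $g'$ contributes $O(t^{-1}(\sigma+\tau t)^2)$. By (ii), the $h_0$ term contributes $\bar g\phi+O(t\tau^2+\hbar)$. Both errors are acceptable, since $\hbar=\sigma\tau\le\sigma^2/t+t\tau^2$.

For the remaining terms, write \eqref{eq:v} as
\[
u_k\phi=\big(1+O(|v|^2)\big)(\cos s\;q_k\phi+\sin s\;p_k\phi)+u_k(1-\hY_{12})\phi.
\]
As $|h_k|\lesssim1/t$, the $O(|v|^2)$ part and the last term contribute at most a constant times
\[
\tau(\sigma+\tau t)^2+\tau^2(\sigma+\tau t)\lesssim t\tau^2,
\]
by (i) and \eqref{eq:normal}. Finally, apply (ii) to the function $th_k\cos s$ with the packet $q_k\phi/\sigma_\gamma$, and to the function $h_k\sin s$ with the packet $p_k\phi/\tau$. This gives \eqref{eq:bump} with $\lambda_k=\overline{h_k\cos s}$ and $\lambda_k'=\overline{h_k\sin s}$.

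We note that \eqref{eq:bump} implies
\begin{equation}\label{eq:crude}
\|\Pi(g\phi)-\bar g\phi\|\lesssim\tau.
\end{equation}

\smallskip\noindent(iv) \emph{The full symbol.} Put $y=y_{12}$, and expand $b$ in $x$ about $y(\xi)$:
\[
b=b_0(\xi)+b_1(\xi)\cdot(x-y)+\sum_{|\alpha|=2}b_\alpha(x,\xi)(x-y)^\alpha.
\]
All the coefficients are bounded in $S^{m-2}$, and $\bar b_0=f(\gamma)$. Let $X=\hat x-y(\xi)$. A tangent vector $w$ at $u\in\Sp^d$ is the value at $u$ of the rotation field $u\wedge w$. So the chain rule gives
\begin{equation}\label{eq:X}
XK\phi=\sum_{j<k}y_{jk}\,K\hY_{jk}^\gamma\phi+\frac{i\hbar d}2\,\frac{\nabla J}J\,K\phi.
\end{equation}
Here $y_{jk}\in S^{-2}$ and $\nabla J/J\in S^{-1}$. By iteration, $X^\alpha K\phi$ (with the factors in any order) is $\tau^{|\alpha|}$ times a bounded sum of terms $c(\xi)K\phi'$, where $c\in S^{-|\alpha|}$ and $\phi'$ is a packet. Similarly $\|\hat x^\alpha K\phi\|\lesssim1$. The symbol calculus gives
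\[
\Op(b)\in b_0+b_1\cdot X+\sum_{|\alpha|=2}\Op(b_\alpha)X^\alpha+\hbar\sum_{|\alpha|\le2}\Op(S^{m-3})\,\hat x^\alpha.
\]
Applied to $K\phi$, the last two sums are $O(\tau^2)$. The last term in \eqref{eq:X} contributes $O(\hbar)$ to $b_1\cdot XK\phi$, because $b_1\cdot\nabla J/J\in S^{m-3}$. Thus
\[
B\phi=\Pi(b_0\phi)+\sum_{j<k}\Pi\big((b_1\cdot y_{jk})\,\hY_{jk}^\gamma\phi\big)+O(\tau^2).
\]

A function of $\xi$ in $S^{m'}$ that is supported in $|\xi|\le1/\sigma$ can be written as $\sum_{t\ge\sigma/2}t^{-m'}g_t$ with $g_t$ as in (iii). To see this, use a dyadic partition of unity and the chart $\xi/|\xi|^2$ near $\NP$. For $b_0$ we have $m'=m-2$, and the errors in \eqref{eq:bump} add up to
\[
\sum_{t\ge\sigma/2}t^{2-m}\Big(\frac{\sigma^2}t+t\tau^2\Big)\lesssim\eps,
\]
by \eqref{eq:scales} and $m<3$. For $b_1\cdot y_{jk}$ we have $m'=m-4<0$. By \eqref{eq:crude}, applied to the packet $\hY^\gamma_{jk}\phi/\tau$, we may replace this function by its mean at a cost of $O(\tau^2)$. The resulting terms are bounded real multiples of $\hY^\gamma_{jk}\phi$. Those that are not multiples of some $q_k\phi$ or $p_k\phi$ are $O(\tau^2)$ by \eqref{eq:normal}.
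\end{proof}

\step{Decay of cross terms}
Define
\[
D(\gamma,\gamma')\coloneqq\max\Big(\frac{|\gamma-\gamma'|}\tau,\ \frac{|L(\gamma-\gamma')|}{\max(\sigma_\gamma,\sigma_{\gamma'})}\Big).
\]

\begin{lem}\label{lem:cross}
If $\phi$ is a packet at $\gamma$ and $\phi'$ is a packet at $\gamma'$, then for every $n$,
\[
|\la\phi,\phi'\ra|\lesssim(1+D(\gamma,\gamma'))^{-n},\qquad|\la(B-\ell_\gamma)\phi,\phi'\ra|\lesssim\eps\,(1+D(\gamma,\gamma'))^{-n}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:taylor}, we may assume that $D=D(\gamma,\gamma')\ge1$. We may also assume that $n$ is large. Take $Z=\hY/\tau$ with $Y$ the unit vector along $\gamma'-\gamma$, or $Z=\hY/\max(\sigma_\gamma,\sigma_{\gamma'})$ with $Y$ the unit vector along $L(\gamma'-\gamma)$, according to which term defines $D$. There are real numbers $z$ and $z'=z+D$ such that $Z-z$ preserves packets at $\gamma$ and $Z-z'$ preserves packets at $\gamma'$.

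For an operator $T$ on $\HN$, put $\mathcal WT=(Z-z')T-T(Z-z)$, so that $\ad_Z=D+\mathcal W$. Insert $\mathcal T=(\ad_Z/D)^n=(1+\mathcal W/D)^n$ into the identity
\[
1=(1-\mathcal T)^n+\sum_{j<n}(1-\mathcal T)^j\,\mathcal T.
\]
This gives
\[
T=D^{-n}\big(P_1(\mathcal W)\,T+P_2(\mathcal W)\ad_Z^nT\big),
\]
where $P_1,P_2$ are polynomials whose degrees and coefficients are bounded in terms of $n$. Hence $D^n|\la T\phi,\phi'\ra|$ is bounded by a constant times $\|\ad_Z^nT\|$ plus finitely many terms $\|T\tilde\phi\|$, with $\tilde\phi$ a packet at $\gamma$.

The choice $T=1$ gives the first bound. For $T=B-\ell_\gamma$, Lemma \ref{lem:taylor} gives $\|T\tilde\phi\|\lesssim\eps$. By \eqref{eq:comm}, $\|\ad_Z^nB\|\lesssim\sigma^{3-m}+\tau^n\lesssim\eps$. The coefficients of $\ell_\gamma$ are $O(\hbar^{-1})$, so $\|\ad_Z^n\ell_\gamma\|\lesssim\hbar^{-1}\tau^n\lesssim\eps$.
\end{proof}

\step{Moving the measure to a net}
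Let $\Lambda\ge1$ be a constant, to be fixed in Step 6, and take $N$ large in terms of $\Lambda$. Let $\Gamma\subset\Orb$ be a maximal set with $D(\gamma,\gamma')\ge\Lambda$ for all distinct $\gamma,\gamma'\in\Gamma$. Its points are $\sigma$-separated in $\mathfrak g$, so $\#\Gamma\lesssim\sigma^{-\dim\mathfrak g}$. Note that
\[
|\sigma_\gamma-\sigma_{\gamma'}|\le\tau D(\gamma,\gamma')\max(\sigma_\gamma,\sigma_{\gamma'}).
\]
So on the set where $D(\gamma,\cdot)\le1/(2\tau)$, the function $D$ is within a factor of two of the distance defined by the norm $|\cdot|_\gamma$. By a volume count, $O(R^{\dim\mathfrak g})$ points of $\Gamma$ satisfy $D(\gamma,\cdot)\le R$ when $1\le R\le1/(2\tau)$. Since $\tau\le\hbar^c$, for a large fixed $n$ we obtain
\begin{equation}\label{eq:sum}
\sum_{\gamma'\in\Gamma\setminus\{\gamma\}}D(\gamma,\gamma')^{-n}\le C/\Lambda\qquad(\gamma\in\Gamma),
\end{equation}
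with $C$ independent of $\Lambda$.

Fix any $\gamma\in\Orb$ and a unit vector $w\in\R^{2d-2}$. By maximality, some $\gamma'\in\Gamma$ satisfies $D(\gamma',\gamma(4C_0\Lambda w))<\Lambda$. By \eqref{eq:chart}, there is a constant $C_1$ such that
\[
|\gamma'-\gamma|_\gamma\le C_1\Lambda,\qquad w\cdot\kappa_\gamma(\gamma')\ge3C_0\Lambda-2C_0\Lambda>0.
\]
As $w$ is arbitrary, the separating hyperplane theorem provides probability weights $c(\gamma,\gamma')$, supported on the $\gamma'\in\Gamma$ with $|\gamma'-\gamma|_\gamma\le C_1\Lambda$, such that
\begin{equation}\label{eq:bary}
\sum_{\gamma'}c(\gamma,\gamma')\,\kappa_\gamma(\gamma')=0.
\end{equation}
Equation \eqref{eq:bary} says that $\sum c(\gamma,\gamma')\gamma'$ is orthogonal to $T_\gamma\Orb$. So the requirements on the pair consisting of $\gamma$ and the weights are closed, and the weights can be chosen as Borel functions of $\gamma$.

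For each such $\gamma'$, the beam $\psi_{\gamma'}$ is a packet both at $\gamma'$ and at $\gamma$, with constants depending on $\Lambda$. Applying Lemma \ref{lem:taylor} at both points, and \eqref{eq:mean} at $\gamma'$, we get
\[
f(\gamma')=\la B\psi_{\gamma'},\psi_{\gamma'}\ra+O(\eps)=\la\ell_\gamma\psi_{\gamma'},\psi_{\gamma'}\ra+O_\Lambda(\eps).
\]
By \eqref{eq:mean}, the last inner product is $f(\gamma)$ plus a linear function of $\kappa_\gamma(\gamma')$. So \eqref{eq:bary} gives $\sum_{\gamma'}c(\gamma,\gamma')f(\gamma')=f(\gamma)+O_\Lambda(\eps)$.

Now integrate against $\bar\mu$, discard the zero weights, and order the rest. We obtain distinct $\gamma_i\in\Gamma$ and weights $c_1\ge c_2\ge\cdots>0$ with sum one, all independent of $a$, such that
\begin{equation}\label{eq:net}
\sum_ic_if(\gamma_i)=\int_\Orb f\,d\bar\mu+O_\Lambda(\eps).
\end{equation}

\step{Cancelling the cross terms}
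For parameters $|\vartheta_i|\le\frac12$ and $|w_i|\le1$, put
\[
\phi_i=\sqrt{1+\vartheta_i}\;\psi_{F_{\gamma_i}(w_i)},\qquad\Phi=\sum_i\sqrt{c_i}\,\phi_i.
\]
Each $\phi_i$ is a packet at $\gamma_i$, with constants independent of $\Lambda$. We assign each cross term to the heavier of its two beams. That is, for self-adjoint $T$ we write
\[
\la T\Phi,\Phi\ra=\sum_ic_i\,M_i(T),\qquad M_i(T)\coloneqq\la T\phi_i,\phi_i\ra+2\operatorname{Re}\sum_{j>i}\sqrt{c_j/c_i}\,\la T\phi_i,\phi_j\ra.
\]
We want to solve, for all $i$ and all $k\ge3$,
\begin{equation}\label{eq:fix}
M_i(1)=1,\qquad M_i(q_k/\sigma_{\gamma_i})=M_i(p_k/\tau)=0,
\end{equation}
where $q_k,p_k$ are those of $\gamma_i$. All the operators in \eqref{eq:fix} preserve packets at $\gamma_i$, and $c_j\le c_i$ for $j>i$. So the sums over $j>i$ are $O(1/\Lambda)$, by Lemma \ref{lem:cross} and \eqref{eq:sum}. By \eqref{eq:mean} and \eqref{eq:chart}, the diagonal terms are $1+\vartheta_i$ and the components of $(1+\vartheta_i)w_i+O(\tau)$. Thus \eqref{eq:fix} takes the form
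\[
(\vartheta_i,w_i)=\Theta_i(\vartheta,w),\qquad|\Theta_i|\le C(\Lambda^{-1}+\tau),
\]
where $\Theta_i$ is continuous and $C$ depends only on $d$ and $m$. Fix $\Lambda\ge4C$. For large $N$, the map $\Theta$ sends the compact convex parameter set into itself, and Brouwer's theorem gives a solution. It does not depend on $a$.

For this solution, $\|\Phi\|=1$ and $M_i(\ell_{\gamma_i})=f(\gamma_i)$. By Lemma \ref{lem:cross} and \eqref{eq:sum}, $M_i(B-\ell_{\gamma_i})=O(\eps)$. Hence
\[
\la B\Phi,\Phi\ra=\sum_ic_if(\gamma_i)+O(\eps).
\]
Combining this with \eqref{eq:net}, Lemma \ref{lem:trunc}, \eqref{eq:scales} and \eqref{eq:disint}, we see that the eigenfunction $\Psi$ corresponding to $\Phi$ satisfies Theorem \ref{theo:1}.\qed

\section{Proof of Theorem \ref{theo:2}}
Use a basis adapted to $\gamma$. Then $e_1=\NP$, the vector $e_2$ spans the line of motion, and $v=J\xi'$. The symbol $a$ vanishes on $\gamma$, and $\la\Op(a)\Psi,\Psi\ra=2^{m-1}Q$, where
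\begin{equation}\label{eq:Q}
Q\coloneqq\int_{\Sp^d}r^{-m}|v|^2|\Phi|^2.
\end{equation}
This form is positive definite on each $\HN$. So it suffices to prove $Q\gtrsim\eps$ for $\|\Phi\|=1$ and large $N$.

\step{The transverse generators}
Since $|\Phi|^2$ is even, $\|\,|v|\Phi\|^2\lesssim Q$. Regard $\Phi$ as a homogeneous harmonic polynomial. Then $u_k\Phi-\frac\hbar2|u|^2\partial_k\Phi$ is harmonic, so $\frac\hbar2\partial_k\Phi$ is the projection of $u_k\Phi$ onto $\mathcal H_{N-1}$. In particular, $\|\hbar\partial_k\Phi\|\le2\|u_k\Phi\|$. Integration by parts on the sphere gives $\|u_k\hbar\partial_j\Phi\|\lesssim\|u_k\Phi\|+\hbar$. Therefore $\|\hY_{jk}\Phi\|^2\lesssim Q+\hbar^2$ whenever $k\ge3$.

By \eqref{eq:cas} and $\|\hY_{12}\|=\hbar N$, the quantity $\delta^2\coloneqq\la(1-\hY_{12}^2)\Phi,\Phi\ra$ satisfies $\hbar\lesssim\delta^2\lesssim Q+\hbar^2$. For large $N$ we conclude that
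\begin{equation}\label{eq:delta}
\hbar\lesssim\delta^2\lesssim Q.
\end{equation}
This proves the theorem for $m<1$.

\step{The mass near the collision}
Let $1\le m<3$. We may assume that $Q\le c_0\eps$, where $c_0>0$ is a small constant. Put $t_0=\eps^{1/(3-m)}$. Then
\[
t_0\ge\sigma,\qquad\sum_{t_0\le t\le1}t^{1-m}\asymp\eps^2/\hbar^2\to\infty.
\]
For $t_0\le t\le1$, consider the Morawetz-type multiplier $G=u_2(r^2+t^2)^{-1/2}$. Since $r^2=2-2u_1$,
\[
Y_{12}G=\frac{u_1t^2+|v|^2-r^4/4}{(r^2+t^2)^{3/2}},\qquad|\nabla G|\lesssim\frac1{r+t},\qquad|\Delta_{\Sp^d}G|\lesssim\frac1{(r+t)^2}.
\]
By \eqref{eq:cas}, the vectors $(1-\hY_{12}^2)\Phi$ and $\hY_{jk}\hY_{12}\Phi$ with $k\ge3$ have norm at most $\delta$. Apply \eqref{eq:flux} to $\phi=\hY_{12}\Phi$, and use \eqref{eq:ball} on dyadic shells. This gives
\[
\|\Pi((Y_{12}G)\Phi)\|\lesssim\delta\log(2/t)+\hbar/t=o(1),
\]
uniformly in $t$. Half of the mass of $\Phi$ lies in $r^2\ge2$. So pairing with $\Phi$ yields
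\[
\int\frac{t^2+|v|^2}{(r^2+t^2)^{3/2}}|\Phi|^2\ge c_1
\]
for an absolute constant $c_1>0$. The part containing $|v|^2$ is at most $t^{m-3}Q\le c_0$, and we take $c_0=c_1/2$. Subtract this part, multiply by $t^{1-m}$, and sum over dyadic $t\in[t_0,1]$. With $h\coloneqq(r^2+t_0^2)^{-m/2}$, we have $\sum_tt^{3-m}(r^2+t^2)^{-3/2}\lesssim h$. Hence
\begin{equation}\label{eq:mass}
\int h|\Phi|^2\gtrsim\eps^2/\hbar^2.
\end{equation}

\step{The uncertainty principle}
By \eqref{eq:ball}, $\int h|\Phi'|^2\lesssim(\eps/\hbar)^2\|\Phi'\|^2$ for every $\Phi'\in\HN$. Integrating by parts and using \eqref{eq:delta},
\[
\Big|\int Y_{13}(hu_3)\,|\Phi|^2\Big|\le\frac2\hbar\,\|h^{1/2}u_3\Phi\|\,\|h^{1/2}\hY_{13}\Phi\|\lesssim\frac\eps{\hbar^2}\,Q^{1/2}\delta\lesssim\frac{\eps Q}{\hbar^2}.
\]
On the other hand,
\[
Y_{13}(hu_3)=h-\tfrac12r^2h-\frac{m\,u_3^2\,h}{r^2+t_0^2}.
\]
Against $|\Phi|^2$, the second term integrates to $O(1)$ by \eqref{eq:ball}. The third integrates to $O(Q/\sigma^2)=O(\eps Q/\hbar^2)$. With \eqref{eq:mass}, this gives $\eps^2/\hbar^2\lesssim1+\eps Q/\hbar^2$. Since $\eps/\hbar\to\infty$, we conclude that $Q\gtrsim\eps$.\qed

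\section{Proof of Theorem \ref{theo:3}}
By \eqref{eq:trunc} with a fixed small $\sigma$, it suffices to consider real $a\in C_c^\infty(T^*\R^d)$. For these, $\Rad a$ is smooth. We use Section 2 with $m=0$. Then $\sigma=\tau=\sqrt\hbar$ and $D(\gamma,\gamma')=|\gamma-\gamma'|/\sqrt\hbar$. Every $\psi_F$ is a packet at $\gamma_F$, and the coefficients of $\ell_\gamma$ are bounded.

\step{The local Weyl law}
Let $dF$ be the invariant probability measure on orthonormal pairs. By Schur's lemma, $W\Phi(F)=\sqrt{n_N}\,\la\Phi,\psi_F\ra$ defines an isometry $W:\HN\to L^2(dF)$. By Lemma \ref{lem:cross}, the kernel of $(WB-fW)W^*$ is $O\big(n_N\sqrt\hbar\,(1+D)^{-n}\big)$ for every $n$. Since $n_N\asymp\hbar^{1-d}$ and $\dim\Orb=2d-2$, Schur's test and Lemma \ref{lem:trunc} give
\begin{equation}\label{eq:W}
\|WA(a)-(\Rad a)W\|\lesssim\sqrt\hbar.
\end{equation}
For a unit vector $\Phi$, let $\nu_\Phi$ be the invariant measure such that $\bar\nu_\Phi$ is the image of $|W\Phi|^2dF$ in $\Orb$. Then
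\begin{equation}\label{eq:hus}
\la A(a)\Phi,\Phi\ra=\int a\,d\nu_\Phi+O(\sqrt\hbar).
\end{equation}
The average of $\nu_\Phi$ over any orthonormal basis is exactly $\mu_L$. This proves necessity in (a).

\step{Localized subspaces}
Fix $\eta\in(0,1)$. Partition $\Orb$ into sets $O_1,\ldots,O_M$ of diameter less than $\eta$, with positive $\bar\mu_L$-measures $|O_k|$ and null boundaries. Choose $\gamma_k\in O_k$, and put $T_k=W^*1_{O_k}W$. Then $0\le T_k\le1$ and $\operatorname{tr}T_k=n_N|O_k|$. By Lemma \ref{lem:cross},
\[
\operatorname{tr}(T_k-T_k^2)=n_N^2\iint_{\gamma_F\in O_k,\ \gamma_{F'}\notin O_k}|\la\psi_F,\psi_{F'}\ra|^2\,dF\,dF'=o(n_N).
\]
So $T_k$ has a spectral subspace $V_k$ of dimension $n_N|O_k|+o(n_N)$ on which $T_k\ge1-o(1)$. Unit vectors in different $V_k$ have inner product $o(1)$, uniformly. Replace the sum map $\bigoplus_kV_k\to\HN$ by its polar factor, which differs from it by $o(1)$ in norm. This makes the $V_k$ mutually orthogonal, and we still have $\|(1-1_{O_k})W|_{V_k}\|=o(1)$.

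By \eqref{eq:W}, any unit vector $\Phi=\sum_k\Phi^{(k)}+\Phi'$ with $\Phi^{(k)}\in V_k$ and $\|\Phi'\|\le1$ now satisfies
\begin{equation}\label{eq:blocks}
\la A(a)\Phi,\Phi\ra=\sum_k\|\Phi^{(k)}\|^2\,\Rad a(\gamma_k)+O(\eta+\|\Phi'\|)+o(1).
\end{equation}

\step{Assembling the basis}
Assume that $n_N^{-1}\sum_j\mu_{N,j}\to\mu_L$, and put $c_{jk}=\bar\mu_{N,j}(O_k)$. The limit is a probability measure, so the convergence passes to $\Orb$, and $\sum_jc_{jk}=n_N|O_k|+o(n_N)$. Fix an integer $l\ge M/\eta$. By compactness of the simplex, we can split the indices $j$ into groups of size $l$, apart from a number of leftover indices bounded independently of $N$, so that the vectors $(c_{jk})_k$ in any one group are within $\eta$ of each other in $\ell^1$.

Fix an orthonormal basis of each $V_k$. We use each of its elements at most once. For each leftover $j$, take one element $\zeta_k$ from each of these bases and set $\Phi_j=\sum_k\sqrt{c_{jk}}\,\zeta_k$. To each group $I$, assign $\lfloor(1-\eta)\sum_{j\in I}c_{jk}\rfloor$ elements of the basis of $V_k$, for every $k$. The total demand on $V_k$ is at most $(1-\eta)n_N|O_k|+o(n_N)$, so there are enough elements when $N$ is large.

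Complete the leftover $\Phi_j$ and the assigned vectors to an orthonormal basis of $\HN$. Distribute the new vectors so that each group has exactly $l$ vectors. A group receives at most $\eta l+M\le2\eta l$ new ones. Within each group $I$, apply the unitary $l\times l$ Fourier matrix, and call the results $\Phi_j$, $j\in I$. All entries of this matrix have modulus $l^{-1/2}$. So every vector in the resulting orthonormal basis has the form $\Phi_j=\sum_k\Phi_j^{(k)}+\Phi_j'$, with $\Phi_j^{(k)}\in V_k$ and
\[
\|\Phi_j'\|^2\le2\eta,\qquad\sum_k\big|\,\|\Phi_j^{(k)}\|^2-c_{jk}\big|\le3\eta.
\]
By \eqref{eq:blocks}, the maximum in (a) is at most $C_a(\sqrt\eta+o(1))$, where the $o(1)$ term does not depend on $a$. Letting $\eta$ tend to $0$ slowly as $N\to\infty$ proves (a).

\step{The set of limits}
By \eqref{eq:disint}, the invariant measures form a compact metrizable convex set. By \eqref{eq:hus}, the semiclassical measures of an eigenbasis are the limit points, as $N\to\infty$, of the corresponding measures $\nu_{\Phi_{N,j}}$. They form a closed set $\mathcal K$, and compactness gives $\max_j\operatorname{dist}(\nu_{\Phi_{N,j}},\mathcal K)\to0$. These measures average to $\mu_L$, so $\mu_L$ lies in the closed convex hull of $\mathcal K$.

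Conversely, let $\mathcal K$ be a closed set of invariant measures whose closed convex hull contains $\mu_L$. Since $n_N\to\infty$, we can choose $\mu_{N,j}\in\mathcal K$ whose averages tend to $\mu_L$. We can also arrange that $\mu_{N,1}$ visits each point of a countable dense subset of $\mathcal K$ infinitely often. The eigenbasis provided by (a) then has exactly $\mathcal K$ as its set of semiclassical measures.\qed

\end{document}
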